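\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\het}{ht}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\E}{\mathrm{E}}
\newcommand{\st}{\mathrm{St}}
\newcommand{\St}{\mathbb{S}\mathrm{t}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pp}{\mathfrak{P}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
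\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title{Polyhedral $K$-groups of arbitrary lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M25, 19C09, 19D06, 52B20}

\begin{abstract}
We show that the polytopal Steinberg group of Bruns and Gubeladze is the
universal central extension of the stable group of elementary
automorphisms for every lattice polytope $P$ and every commutative ring
$R$. This was known for balanced polytopes. The same holds for the
unstable groups after at most $4\dim P$ suitable doublings. For all
$i\ge2$ the polyhedral Quillen group $K_i(R,P)$ is the direct sum of an
explicit number of copies of $K_i(R)$, as Bruns and Gubeladze had
conjectured for $\Col$-divisible polytopes. In contrast, the polyhedral
Volodin group $K_3$ of the pyramid over the unit square is infinitely
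generated even over a finite field.
\end{abstract}

\maketitle

\section{Introduction}\label{INTR}

The polytopal algebra $R[P]$ of a lattice polytope $P$ over a commutative
ring $R$ has distinguished graded automorphisms $e_v^\lambda$, indexed by
the column vectors $v$ of $P$ and the elements $\lambda\in R$. For a unit
simplex they are the elementary matrices. In \cite{BG1} Bruns and
Gubeladze stabilized the group they generate by doubling $P$ again and
again along facets. This yields a perfect group $\EE(R,P)$, and the
commutator formulas for its generators define a Steinberg group
$\St(R,P)$. The main theorem of their paper \cite[Theorem 8.4]{BG1} says
that $\St(R,P)\to\EE(R,P)$ is a universal central extension if $P$ is
\emph{balanced}, that is, if no column vector has height greater than $1$
over the base facet of another one. The kernel is the polyhedral Milnor
group $K_2(R,P)$.

The hypothesis already excludes the triangle $\conv((0,0),(2,0),(0,1))$,
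and it is used throughout the proof. Without it a doubling creates column
vectors of a new type, and the commutator of two generators is a product
of several generators. Whether it can be dropped is left open in
\cite[Subsection 3.B]{BG2} and \cite[Section 4]{BG3}.

The theorem does not determine $K_2(R,P)$ either. In \cite{BG2} Bruns and
Gubeladze attached higher groups $K_i^{\mathrm Q}(R,P)$ and
$K_i^{\mathrm V}(R,P)$ to balanced polytopes, following Quillen and
Volodin. They proved that the two theories agree on the smaller class of
\emph{$\Col$-divisible} polytopes, and they computed the groups of
balanced polygons. They conjectured that the theory of a $\Col$-divisible
polytope is a finite direct sum of copies of ordinary $K$-theory (see the
introduction of \cite{BG2} and the end of \cite{BG3}). For other balanced
polytopes they suggested that the theories may diverge, and named the
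pyramid over the unit square as the first candidate. Later Popelensky and
Prikhodko \cite{PP} studied the Steinberg group of this pyramid and
calculated $K$-groups for it, and Popelensky \cite{Po} treated a series of
$\Col$-divisible polytopes of dimension $3$.

Our approach is to let the elementary automorphisms act on the Cox ring of
$P$, a graded polynomial ring containing $R[P]$. The idea is due to Cox
\cite{Cox}, who used it to extend Demazure's description \cite{D} of the
automorphism groups of toric varieties. In the Cox ring a doubling merely
repeats a variable, and the groups in question become iterated semidirect
products of affine groups. The heights of the column vectors enter only
through the modules of translations of these affine groups, and our
homological arguments work for arbitrary modules. In higher degrees we use
an argument of Quillen \cite{Q2}.

Call two base facets of $P$ equivalent if they coincide or are the base
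facets of opposite column vectors $v$ and $-v$. Let $c=c(P)$ be the number
of equivalence classes and $n_1,\dots,n_c$ their cardinalities. One has
$c\le\dim P$. For every commutative ring $R$ and every lattice polytope
$P$ with a column vector we prove:
\begin{itemize}
\item[(i)] There is a universal central extension
$$
1\to K_2(R)^{c}\to\St(R,P)\to\EE(R,P)\to1,
$$
and its kernel is the center of $\St(R,P)$ (Theorem \ref{main}).
\item[(ii)] If all $n_k\ge5$, then already the homomorphism of unstable
groups $\St_R(P)\to\EE_R(P)$ is a universal central extension, and we
describe its kernel (Theorem \ref{unstable}). The bound $5$ cannot be
lowered.
\item[(iii)] $K_i^{\mathrm Q}(R,P)\cong K_i(R)^c$ for all $i\ge2$ (Theorem
\ref{higher}). This proves the conjecture, with no condition on $P$.
\end{itemize}

Thus Quillen's construction never yields new groups. Volodin's does: in
Section \ref{PYR} we show that the two theories differ for the pyramid
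over the unit square.

\section{Column vectors and the Cox ring}\label{COX}

Throughout, $R$ is a nonzero commutative ring. Automorphisms are composed
as maps, $[a,b]=aba^{-1}b^{-1}$, and homology has integral coefficients
unless others are indicated.

We use the conventions of \cite{BG1}. A polytope $P\subset\RR^n$ has its
vertices in $\ZZ^n$, and $\LL_P=P\cap\ZZ^n$ generates $\ZZ^n$ as an affine
lattice. The algebra $R[P]$ is the semigroup ring of the subsemigroup of
$\ZZ^{n+1}$ generated by $\LL_P\times\{1\}$. Let $\FF(P)$ be the set of
facets. For $F\in\FF(P)$ let $\la F,-\ra$ be the primitive integral linear
form whose minimum $b_F$ on $P$ is attained along $F$, and put
$\het_F(x,t)=\la F,x\ra-tb_F$. Points $x$ of $P$ are identified with
$(x,1)$, and vectors $v$ with $(v,0)$.

A vector $v\in\ZZ^n$ is a \emph{column vector} with \emph{base facet}
$P_v=F$ if $\la F,v\ra=-1$ and $\la F',v\ra\ge0$ for all other facets $F'$
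\cite[Lemma 3.1]{BG1}. The set $\Col(P)$ of column vectors is always
assumed to be nonempty. The \emph{product} $uv=u+v$ of $u,v\in\Col(P)$
exists if and only if $u+v\ne0$ and $\la P_v,u\ra>0$
\cite[Proposition 3.3]{BG1}. The \emph{elementary automorphisms} of $R[P]$
are given on monomials by
$$
e_v^\lambda(x)=(1+\lambda v)^{\het_{P_v}(x)}x,
\qquad v\in\Col(P),\ \lambda\in R,
$$
and they generate the group $\EE_R(P)$.

The \emph{Cox ring} of $P$ is $A=R[X_F\mid F\in\FF(P)]$. It is graded by
$$
C=\ZZ^{\FF(P)}\big/\bigl\{(\la F,v\ra)_F\mid v\in\ZZ^n\bigr\},
$$
the degree of a monomial being the class of its exponent vector. For
$z\in\ZZ^{n+1}$ put $X^z=\prod_FX_F^{\het_F(z)}$. The map $z\mapsto X^z$
is injective because the cone over $P$ is pointed. The $X^{(v,0)}$ are
exactly the Laurent monomials of degree $0$, and so the $X^{(x,1)}$ are
exactly those of a certain degree $\omega\in C$. Since $X^{(x,1)}\in A$ if
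and only if $x\in P$, we can identify $R[P]$ with the subalgebra of $A$
generated by the monomials of degree $\omega$.

As $P$ is bounded, there is a relation $\sum_Fa_F\la F,-\ra=0$ with
positive integers $a_F$. It defines a homomorphism $\wt:C\to\ZZ$, the
\emph{weight}, for which every variable has positive weight. In
particular, the only monomial of degree $\deg X$ that is divisible by the
variable $X$ is $X$ itself.

The following dictionary is that of \cite[Section 4]{Cox}.

\begin{lemma}\label{dict}
The assignment $v\mapsto(X_{P_v},X_{P_v}X^v)$ is a bijection from
$\Col(P)$ to the set of pairs $(X,m)$ in which $X$ is a variable and
$m\ne X$ is a monomial of $A$ of the same degree. If $v$ corresponds to
$(X,m)$, then $e_v^\lambda$ is the restriction of the graded automorphism
$\eps_v^\lambda$ of $A$ that sends $X$ to $X+\lambda m$ and fixes the
other variables.
\end{lemma}

\begin{proof}
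A vector $v$ is a column vector with base facet $F$ if and only if
$X^v=m/X_F$ for a monomial $m$ not divisible by $X_F$. This gives the
bijection. Moreover, $\eps_v^\lambda$ multiplies $X_F$ by $1+\lambda X^v$,
and hence $X^x$ by $(1+\lambda X^v)^{\het_F(x)}$.
\end{proof}

We write $v=(X,m)$ and call $X$ the \emph{base variable} of $v$. We say
that $v$ is \emph{linear} if $m$ is a variable, or equivalently, if
$-v\in\Col(P)$. If $v$ is not linear, then every variable dividing $m$ has
smaller weight than $X$.

\begin{lemma}\label{prod}
Let $u=(X,m)$ and $v=(Y,m')$ be column vectors, $u+v\ne0$.
\begin{itemize}
\item[(a)] The product $uv$ exists if and only if $Y\mid m$. In this case
$X\nmid m'$, the exponent of $Y$ in $m$ is $h=\la P_v,u\ra$, and
$$
u+iv=\bigl(X,m(m'/Y)^i\bigr)\in\Col(P),\qquad i\in[1,h].
$$
\item[(b)] $u+v\notin\Col(P)$ if and only if $Y\nmid m$ and $X\nmid m'$.
\end{itemize}
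\end{lemma}

\begin{proof}
The number $\la P_v,u\ra$ is the exponent of $Y$ in $m/X$. If $Y\mid m$
and $X\mid m'$, then comparison of weights gives $m=Y$ and $m'=X$, so that
$u+v=0$. This proves (a), and with it one implication of (b). If
$Y\nmid m$ and $X\nmid m'$, then $X^{u+v}=mm'/XY$ is in lowest terms, and
$u+v$ is not a column vector.
\end{proof}

\begin{definition}\label{classes}
Let $d_1,\dots,d_c$ be the different degrees of base variables, numbered
so that $\wt(d_1)\le\dots\le\wt(d_c)$. The \emph{class} $\XX_k$ is the set
of all variables of degree $d_k$. We put $c(P)=c$ and $n_k=\#\XX_k$.
\end{definition}

Two different variables $X,Y$ have the same degree if and only if $(X,Y)$
and $(Y,X)$ are column vectors. So all members of $\XX_k$ are base
variables, and the classes are those of the introduction.

\begin{remark}
One has $c(P)\le\dim P$. In fact, choose for each $k$ a column vector
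$v_k$ with base variable in $\XX_k$. Then $\la P_{v_k},v_k\ra=-1$ and
$\la P_{v_j},v_k\ra=0$ for $j>k$, so the $v_k$ are linearly independent.
For the types (a)--(f) of balanced polygons in \cite[Theorem 10.1]{BG1}
the values of $c$ are $1,2,2,1,2,2$.
\end{remark}

\section{The effect of doubling}\label{DOUBL}

The \emph{doubling} of $P$ along a facet $F$ is the convex hull of $P$ and
a copy of $P$ rotated about $F$ into a new dimension. Its lattice is the
sum of the lattices of the two copies \cite[Section 4]{BG1}. We choose
coordinates in which the first copy is $P\times0$ and the second is the
graph of $\het_F$. Then the lattice is $\ZZ^{n+1}$, and the doubling is
the wedge
$$
P'=\{(x,s)\mid x\in P,\ 0\le s\le\het_F(x)\}.
$$
That wedges correspond to the repetition of homogeneous coordinates is
familiar in toric topology; see \cite{BBCG}.

\begin{lemma}\label{wedge}
The Cox ring of $P'$ is $A[X']$, with the same $C$ and $\omega$ and with
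$\deg X'=\deg X_F$. The inclusions $R[P]\subset R[P']$ and
$\Col(P)\subset\Col(P')$ are induced by $A\subset A[X']$. If $F$ is a base
facet, then $P'$ has the same degrees $d_1,\dots,d_c$ as $P$.
\end{lemma}

\begin{proof}
The height functions of $P'$ are $\het_{F'}$ for $F'\ne F$, $\het_F-s$,
and $s$. Call the corresponding variables $X_{F'}$, $X_F$, and $X'$. The
points and vectors in the hyperplane $s=0$ keep their Laurent monomials,
and the new unit vector has the Laurent monomial $X'/X_F$. This proves the
first two assertions. Let $(Y,m)\in\Col(P')$ with $\deg Y\ne\deg X_F$.
Substituting $X_F$ for $X'$ in $m$, we get a column vector of $P$ with
base variable $Y$. This proves the last one.
\end{proof}

A \emph{doubling spectrum} is a chain
$\Pp=(P=P_0\subset P_1\subset\cdots)$ of doublings along base facets such
that for all $i$ and all $v\in\Col(P_i)$ some $P_j$, $j\ge i$, is doubled
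along the base facet of $v$. The \emph{stable group} $\EE(R,P)$ is
generated by the automorphisms $e_v^\lambda$ of $R[\Pp]=\bigcup R[P_i]$,
where $v\in\Col(\Pp)=\bigcup\Col(P_i)$ \cite[Section 7]{BG1}.

In a doubling spectrum every class is enlarged infinitely often. By Lemma
\ref{wedge} the union of the Cox rings of the $P_i$ is therefore obtained
from that of $P$ by adjoining countably many variables of each of the
degrees $d_1,\dots,d_c$. We call it the Cox ring of $\Pp$. Its monomials
of degree $\omega$ generate $R[\Pp]$, and Lemmas \ref{dict} and \ref{prod}
hold for $\Col(\Pp)$. In particular, none of these objects depends on the
choice of $\Pp$, up to a renaming of variables.

We will treat two cases side by side. In the \emph{unstable case} $A$ is
the Cox ring of $P$ and $\Col=\Col(P)$. In the \emph{stable case} $A$ is
the Cox ring of $\Pp$, $\Col=\Col(\Pp)$, and $n_k=\infty$ for all $k$. We
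write $\E_\infty(R)=\E(R)$, and similarly for the ordinary Steinberg
groups.

\section{The groups of elementary automorphisms}\label{ELEM}

Let $G$ be the group of automorphisms of $A$ generated by the
$\eps_v^\lambda$, $v\in\Col$, $\lambda\in R$. The homogeneous component of
degree $d_k$ decomposes as
$$
A_{d_k}=W_k\oplus V_k,
$$
where $V_k$ has the basis $\XX_k$ and $W_k$ is spanned by the remaining
monomials. Let $B_k$ be the additive group of $R$-linear maps $V_k\to W_k$
that vanish on all but finitely many variables.

Let $\Gamma_k\subset G$ be generated by the $\eps_v^\lambda$ with base
variable in $\XX_k$. Its elements fix all variables outside $\XX_k$, and
hence fix $W_k$. Thus restriction to $A_{d_k}$ identifies it with an
affine group:
$$
\Gamma_k=\left\{\begin{pmatrix}1&b\\0&g\end{pmatrix}\ \Big|\
b\in B_k,\ g\in\E_{n_k}(R)\right\}=B_k\rtimes\E_{n_k}(R).
$$
We abbreviate this matrix by $(b,g)$. The linear column vectors give the
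generators of $\E_{n_k}(R)$, and the others give an $R$-basis of $B_k$.
Let $G_k$ be generated by $\Gamma_1,\dots,\Gamma_k$, so that $G_0=1$ and
$G_c=G$.

\begin{proposition}\label{tower}
One has $G_k=\Gamma_k\rtimes G_{k-1}$, and $G_{k-1}$ centralizes the
subgroup $\E_{n_k}(R)$ of $\Gamma_k$. The subgroup
$L=\prod_k\E_{n_k}(R)$ is a retract of $G$, by a retraction that is
trivial on all $B_k$.
\end{proposition}

\begin{proof}
Let $A'$ be the subalgebra generated by the variables outside $\XX_k$. If
$(Y,m)\in\Col$ and $Y\in\XX_j$, $j<k$, then either $m\in\XX_j$ or $m$ is a
product of variables of weight less than $\wt(d_k)$. In both cases
$m\in A'$. Hence every $\gamma\in G_{k-1}$ fixes $V_k$ pointwise and maps
$A'$ onto itself. So it maps $W_k=A'\cap A_{d_k}$ onto itself, and
$$
\gamma(b,g)\gamma^{-1}=(\gamma\circ b,g).
$$
An element of $\Gamma_k\cap G_{k-1}$ fixes all variables. This proves the
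first assertion. The retraction is given by the action on $I/I^2$, where
$I$ is the ideal generated by the variables.
\end{proof}

This is the analogue for $G$ of Cox's decomposition of the graded
automorphism group into a unipotent group and a product of general linear
groups. We now compare $G$ with the groups acting on polytopal algebras.

\begin{theorem}\label{faithful}
In the stable case the restriction $G\to\EE(R,P)$ is an isomorphism, and
the center of $G$ is trivial.
\end{theorem}

\begin{proof}
The restriction is surjective by Lemma \ref{dict}. Let $g\in G$. It moves
only finitely many variables, all of which are base variables. Let $X$ be
a base variable.

Suppose $g$ is trivial on $R[\Pp]$. A lattice point outside the facet
belonging to $X$ gives a monomial $Xm$ of degree $\omega$. The classes are
infinite, so we can replace each base variable in $m$ by one of the same
degree that is fixed by $g$. Then $g(m)=m$, and $g(X)m=g(Xm)=Xm$ implies
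$g(X)=X$. Thus $g=1$.

Suppose $g$ is central. Choose $Y\ne X$ in the class of $X$ with $g(Y)=Y$.
Evaluating $g\eps_{(Y,X)}^1=\eps_{(Y,X)}^1g$ at $Y$, we again get
$g(X)=X$.
\end{proof}

The triviality of the center of $\EE(R,P)$ was first proved in
\cite[Theorem 7.7]{BG1}. Proposition \ref{tower} and Theorem
\ref{faithful} extend the description of $\EE(R,P)$ for balanced polygons
\cite[Theorem 10.2]{BG1} to all polytopes.

\begin{example}
The triangle $P=\conv((0,0),(h,0),(0,1))$, $h\ge2$, is not balanced. Here
$C=\ZZ$, and the variables have the degrees $1,1,h$. So $c=2$, $W_1=0$,
$W_2=\Sym^hV_1$, and $\EE(R,P)=B_2\rtimes(\E(R)\times\E(R))$.
\end{example}

In the unstable case let $\overline C$ be the quotient of $C$ by the
subgroup generated by $\omega$, the elements $n_kd_k$, and the degrees of
the variables that are not base variables. It is a finite group.

\begin{proposition}\label{torus}
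In the unstable case suppose that all $n_k\ge2$. Then the kernel of the
surjection $G\to\EE_R(P)$ is central in $G$ and isomorphic to
$\Hom(\overline C,R^*)$.
\end{proposition}

\begin{proof}
The Laurent monomials with degree in $\ZZ\omega$ are exactly the quotients
of monomials of $R[P]$, since $\LL_P\times\{1\}$ generates $\ZZ^{n+1}$.

Let $g$ be in the kernel, and let $X\ne Y$ be in the same class. Then
$X/Y$ is such a quotient. Monomials are non-zero-divisors, so
$g(X)Y=Xg(Y)$. Hence $X$ divides $g(X)$, and $g(X)=t_XX$ with $t_X\in R$
for reasons of degree. The same applies to $g^{-1}$, whence $t_X\in R^*$.
The variables outside the classes are fixed by $g$. Thus $g$ multiplies
monomials by a character of $\ZZ^{\FF(P)}$, and by the first paragraph
this character comes from a character $t$ of $C/\ZZ\omega$. So $g$ acts on
each $A_d$ by the scalar $t(d)$, and it commutes with all graded
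automorphisms. Its image in $L$ consists of matrices of determinant $1$,
so that $t(d_k)^{n_k}=1$. Therefore $t$ factors through $\overline C$.

Conversely, a character of $\overline C$ defines an automorphism of $A$
that is trivial on $R[P]$. It belongs to $L$ because diagonal matrices of
determinant $1$ are products of elementary matrices.
\end{proof}

\section{The structure of the Steinberg groups}\label{STEIN}

Let $S$ be the group with generators $x_v^\lambda$, $v\in\Col$,
$\lambda\in R$, and relations
\begin{align}
x_v^\lambda x_v^\mu&=x_v^{\lambda+\mu},\label{S1}\\
[x_u^\lambda,x_v^\mu]&=\prod_{i=1}^hx_{u+iv}^{-\binom hi\lambda\mu^i}
&&\text{if $uv$ exists, }h=\la P_v,u\ra,\label{S2}\\
[x_u^\lambda,x_v^\mu]&=1&&\text{if }u+v\notin\Col\cup\{0\}.\label{S3}
\end{align}
This is the group $\St_R(P)$ of \cite[Section 8]{BG1} in the unstable
case, and $\St(R,P)$ in the stable case. (The relation listed there for
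the case in which $vu$ exists is the inverse of \eqref{S2}.)

The $\eps_v^\lambda$ satisfy these relations. For \eqref{S1} this is
clear, and for \eqref{S3} it follows from Lemma \ref{prod}(b). For
\eqref{S2} write $u=(X,Y^hm_0)$ and $v=(Y,m')$. Since $X\nmid m'$, both
sides fix the variables other than $X$ and send $X$ to
$$
X+\lambda m_0\bigl(Y^h-(Y+\mu m')^h\bigr).
$$
So the natural map from $S$ to $\EE_R(P)$ or $\EE(R,P)$ factors through a
surjection $\pi:S\to G$.

In the rest of this section we assume that all $n_k\ge3$. Put
$\Lambda=\prod_k\st_{n_k}(R)$, where the generators $x_{YX}(\lambda)$ of
the $k$th factor are indexed by pairs of different variables in $\XX_k$.
Let $K_2(r,R)$ be the kernel of $\st_r(R)\to\E_r(R)$.

\begin{lemma}\label{retract}
The assignment $x_{YX}(\lambda)\mapsto x_{(X,Y)}^\lambda$ embeds $\Lambda$
into $S$. There is a retraction $\rho:S\to\Lambda$ with
$\rho(x_v^\lambda)=1$ for all nonlinear $v$.
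\end{lemma}

\begin{proof}
For linear vectors \eqref{S1}--\eqref{S3} are the usual Steinberg
relations within each class, together with the commutation of different
classes. So the assignment defines a homomorphism, and it remains to see
that $\rho$ respects the relations involving a nonlinear vector. Only
\eqref{S2} needs an argument. If $u=(X,m)$ or $v=(Y,m')$ is nonlinear,
then $m(m'/Y)^i$ has at least two factors for all $i\in[1,h]$. Hence both
sides are sent to $1$.
\end{proof}

We regard $\Lambda$ as a subgroup of $S$. Let $\widetilde\Gamma_k$ be
generated by the $x_v^\lambda$ with base variable in $\XX_k$, and
$\widetilde B_k$ by those among them for which $v$ is nonlinear. Let $S_k$
be generated by $\widetilde\Gamma_1,\dots,\widetilde\Gamma_k$.

\begin{proposition}\label{sttower}\leavevmode
\begin{itemize}
\item[(a)] $\widetilde\Gamma_k\cong B_k\rtimes\st_{n_k}(R)$, the action
being that of $\E_{n_k}(R)$ on $B_k$.
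\item[(b)] $S_k=\widetilde\Gamma_k\rtimes S_{k-1}$, and $S_{k-1}$
centralizes $\st_{n_k}(R)$.
\item[(c)] $\Ker\pi=\prod_kK_2(n_k,R)\subset\Lambda$. This subgroup is
central in $S$ if it is central in $\Lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1.} No variable in $\XX_k$ divides a monomial in $W_k$. So the
generators of $\widetilde B_k$ commute by \eqref{S3}, and by \eqref{S1}
every element of $\widetilde B_k$ is a finite product
$\prod x_v^{\lambda_v}$ over different $v$. Its image in $B_k$ has the
coordinates $\lambda_v$. Hence $\pi$ maps $\widetilde B_k$ isomorphically
onto $B_k$.
\smallskip

\noindent\emph{Step 2.} We claim that $S_k$ normalizes $\widetilde B_k$.
Let $u=(X,m)$ be nonlinear with $X\in\XX_k$, and let $v=(Y,m')$ with
$Y\in\XX_j$, $j\le k$. Note that $u+v\ne0$. If $Y\mid m$, then all vectors
$u+iv$ in \eqref{S2} are nonlinear with base variable $X$. If $X\mid m'$,
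then $\wt(d_j)\le\wt(d_k)$ forces $m'=X$ and $j=k$. In this case
$[x_v^\mu,x_u^\lambda]=x_{(Y,m)}^{-\lambda\mu}$. In the remaining case
$x_u^\lambda$ and $x_v^\mu$ commute. So the commutator always lies in
$\widetilde B_k$, and the claim follows. Together with Step 1 and Lemma
\ref{retract} it proves (a).
\smallskip

\noindent\emph{Step 3.} If $v=(Y,m')$ with $Y\in\XX_j$, $j<k$, then no
variable in $\XX_k$ divides $m'$. Hence $S_{k-1}$ centralizes
$\st_{n_k}(R)$ by \eqref{S3}, and it normalizes $\widetilde\Gamma_k$ by
Step 2. An element of $\widetilde\Gamma_k\cap S_{k-1}$ has trivial image
under $\rho$, and so it lies in $\widetilde B_k$. Its image under $\pi$
lies in $\Gamma_k\cap G_{k-1}=1$. By Step 1 it is trivial. This proves
(b).
\smallskip

\noindent\emph{Step 4.} By Steps 2 and 3 the set
$\widetilde N=\widetilde B_c\cdots\widetilde B_1$ is a subgroup normalized
by $\Lambda$. Thus $S=\widetilde N\rtimes\Lambda$. If
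$\pi(b_c\cdots b_1)=1$ with $b_k\in\widetilde B_k$, then Proposition
\ref{tower} gives successively $\pi(b_c)=1,\dots,\pi(b_1)=1$. So $\pi$ is
injective on $\widetilde N$.

Now let $\pi(yz)=1$ with $y\in\widetilde N$ and $z\in\Lambda$. Applying
the retraction $G\to L$, we get $\pi(z)=1$. Then $\pi(y)=1$ and $y=1$.
This determines $\Ker\pi$. Finally, $\Ker\pi$ and $\widetilde N$ are
normal subgroups with trivial intersection, and so they commute. This
proves (c).
\end{proof}

\section{Schur multipliers}\label{SCHUR}

We use the following classical facts.
\begin{itemize}
\item[(F1)] A central extension $U\to H$ is universal if and only if
$H_1(U)=H_2(U)=0$ (\cite[\S5]{M}, \cite[III.5]{W}).
\item[(F2)] $\st_r(R)$ is perfect for $3\le r\le\infty$, and
$H_2(\st_r(R))=0$ for $5\le r\le\infty$ (Kervaire and Steinberg; see
\cite[\S5]{M}, \cite[III.5]{W}).
\item[(F3)] $K_2(r,R)$ is central in $\st_r(R)$ for $r=\infty$
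\cite[Theorem 5.1]{M} and, since $R$ is commutative, for all $r\ge4$ (van
der Kallen \cite{vdK}).
\end{itemize}
For a subgroup $H'\subset H$ let $H_q(H,H')$ be the relative homology of
the classifying spaces. If $H'$ is a retract of $H$, then
$H_q(H)\cong H_q(H')\oplus H_q(H,H')$.

\begin{lemma}\label{affine2}
Let $W$ be an $R$-module and $4\le r\le\infty$. Let $\st_r(R)$ act on the
group $B$ of finitely supported rows of length $r$ with entries in $W$ by
$b\mapsto bg^{-1}$. Then
$$
H_q\bigl(B\rtimes\st_r(R),\st_r(R)\bigr)=0,\qquad q\le2.
$$
\end{lemma}

\begin{proof}
Homology commutes with direct limits, so we may assume $r<\infty$. Put
$H=\st_r(R)$. One has $H_1(B)=B$ and $H_2(B)=\bigwedge^2_\ZZ B$. By the
Hochschild--Serre spectral sequence it suffices to show that
$$
H_0(H;B)=H_0(H;B\otimes_\ZZ B)=H_1(H;B)=0.
$$

Write $ae_i$ for the row with the single entry $a$ in position $i$. The
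element $x_{li}(-1)$ sends $ae_l$ to $ae_l+ae_i$. So $ae_i$ vanishes in
$H_0(H;B)$. Given $i$ and $j$, possibly equal, choose $l\ne i,j$. The same
element adds $ae_i\otimes a'e_j$ to $ae_l\otimes a'e_j$. So the second
group vanishes as well.

The character group of $H_1(H;B)$ is $H^1(H;D^r)$, where
$D=\Hom_\ZZ(W,\mathbb Q/\ZZ)$ and $x_{ij}(\lambda)$ acts on $y\in D^r$ by
adding $\lambda y_j$ to $y_i$. Let $f:H\to D^r$ be a cocycle, that is,
$f(gg')=f(g)+gf(g')$. We must show that it is a coboundary.

Let $g=x_{ij}(\lambda)$ and $l\ne i$. Since $r\ge4$, there is an index
$p\ne i,j,l$. The element $g'=x_{pl}(1)$ commutes with $g$, and therefore
$$
(g-1)f(g')=(g'-1)f(g).
$$
The $p$th coordinate is $0$ on the left and $f(g)_l$ on the right. Thus
$f(x_{ij}(\lambda))=f_{ij}(\lambda)e_i$ with $f_{ij}(\lambda)\in D$. For
pairwise different $i,j,l$ we apply $f$ to the relation
$$
x_{ij}(\lambda)x_{jl}(1)=x_{il}(\lambda)x_{jl}(1)x_{ij}(\lambda)
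$$
and obtain $f_{il}(\lambda)=\lambda f_{jl}(1)$. Hence $y_l=f_{jl}(1)$ does
not depend on $j$, and $f(g)=(g-1)y$ for all generators $g$, where
$y=(y_1,\dots,y_r)$.
\end{proof}

\begin{lemma}\label{compare}
Let $H=\Gamma\rtimes H'$, let $M\subset\Gamma$ be a subgroup centralized
by $H'$, and let $M'\subset H'$ be a subgroup. If $H_q(\Gamma,M)$ and
$H_q(H',M')$ vanish for all $q\le s$, then so does $H_q(H,M\times M')$.
\end{lemma}

\begin{proof}
The relative Hochschild--Serre spectral sequence
$$
H_p\bigl(H';H_q(\Gamma,M)\bigr)\Longrightarrow H_{p+q}(H,M\times H')
$$
shows that $H_q(H,M\times H')=0$ for $q\le s$. By the K\"unneth formula
the same holds for $H_q(M\times H',M\times M')$. Now apply the exact
sequence of the triple.
\end{proof}

\begin{proposition}\label{h2}
Suppose that $4\le n_k\le\infty$ for all $k$. Then $S$ is perfect,
$\pi:S\to G$ is a central extension, and
$H_2(S)\cong\bigoplus_kH_2(\st_{n_k}(R))$.
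\end{proposition}

\begin{proof}
By Proposition \ref{sttower}(a), (b) and the two lemmas, induction on $k$
gives
$$
H_q\Bigl(S_k,\prod_{j\le k}\st_{n_j}(R)\Bigr)=0,\qquad q\le2.
$$
Since $\Lambda$ is a retract of $S=S_c$, we get $H_q(S)\cong H_q(\Lambda)$
for $q\le2$. The factors of $\Lambda$ are perfect, so $H_1(S)=0$, and the
K\"unneth formula gives $H_2(S)$. The kernel of $\pi$ is central by
Proposition \ref{sttower}(c) and (F3).
\end{proof}

\begin{theorem}\label{main}
Let $P$ be an arbitrary lattice polytope with a column vector, and $R$ a
commutative ring. Then $\St(R,P)\to\EE(R,P)$ is a universal central
extension. Its kernel $K_2(R,P)$ is the center of $\St(R,P)$, and
$$
K_2(R,P)\cong K_2(R)^{c(P)}.
$$
\end{theorem}

\begin{proof}
By Theorem \ref{faithful} the homomorphism in question is $\pi$. Its
kernel is $K_2(R)^c$ by Proposition \ref{sttower}(c). It is a universal
central extension by Proposition \ref{h2}, (F2) and (F1). The center of
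$S$ is contained in the kernel because $G$ has trivial center.
\end{proof}

\begin{theorem}\label{unstable}
Suppose that every class of base facets of $P$ has $n_k\ge4$ members. Then
$\St_R(P)\to\EE_R(P)$ is a central extension, and its kernel $K$ fits into
an exact sequence
$$
0\to\bigoplus_{k=1}^cK_2(n_k,R)\to K\to\Hom(\overline C,R^*)\to0.
$$
The extension is universal if and only if $H_2(\st_{n_k}(R))=0$ for all
$k$. In particular, it is universal if all $n_k\ge5$.
\end{theorem}

\begin{proof}
The exact sequence follows from Propositions \ref{torus} and
\ref{sttower}(c). Let $z\in K$. Since $\pi(z)$ is central in $G$, the map
$x\mapsto[z,x]$ takes $S$ into the central subgroup $\Ker\pi$. Hence it is
a homomorphism, and it is trivial because $S$ is perfect. So $K$ is
central. The remaining assertions follow from Proposition \ref{h2}, (F1)
and (F2).
\end{proof}

\begin{remark}
(a) By Lemma \ref{wedge} one can reach $n_k\ge5$ for all $k$ from any
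polytope by at most $4c(P)\le4\dim P$ doublings. In a doubling spectrum
this condition holds for all but finitely many members.

(b) The bound $5$ cannot be replaced by $4$. For the unit tetrahedron and
$R=\FF_2$ the Steinberg group is $\st_4(\FF_2)$, whose Schur multiplier
has order $2$ \cite{KS}.
\end{remark}

Let $P$ and $Q$ be balanced, and let $f:\Col(P)\to\Col(Q)$ be a map that
preserves products and satisfies $\la Q_{f(u)},f(v)\ra=\la P_u,v\ra$ for
all $u,v$. By \cite[Proposition 9.1(a)]{BG1} and its proof, $f$ extends to
doubling spectra with the same properties, and
$x_v^\lambda\mapsto x_{f(v)}^\lambda$ defines a homomorphism
$f_*:\St(R,P)\to\St(R,Q)$. The next statement was left open in
\cite[Remark 9.2(b)]{BG1}.

\begin{corollary}
One has $f_*(K_2(R,P))\subset K_2(R,Q)$. Hence $f$ always induces
homomorphisms $K_2(R,P)\to K_2(R,Q)$ and $\EE(R,P)\to\EE(R,Q)$.
\end{corollary}

\begin{proof}
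Two vectors $u,v$ have the same base variable if and only if
$\la P_u,v\ra=-1$. So $f$ induces an injection $X\mapsto X'$ on base
variables. For a linear vector $v=(X,Y)$ we have $f(v)=(X',m)$ with
$Y'\mid m$, and $f(-v)=(Y',m')$ with $X'\mid m'$. Comparison of weights
gives $f(v)=(X',Y')$. Thus $f_*$ maps each factor $\st(R)$ of $\Lambda$
into one of the corresponding factors for $Q$, by an injection of the
index sets. Such a map sends $K_2(R)$ into $K_2(R)$. Now apply Proposition
\ref{sttower}(c) and Theorem \ref{faithful}.
\end{proof}

\section{The higher Quillen groups}\label{HIGHER}

As in \cite{BG2} we put $K_i^{\mathrm Q}(R,P)=\pi_i(B\EE(R,P)^+)$ for
$i\ge2$. The definition makes sense for all $P$ because $\EE(R,P)$ is
perfect.

The next lemma is a variant of Quillen's theorem on the stable homology of
affine groups \cite{Q2}, and the idea of the proof is his. We give the
argument since we need it for elementary groups and for modules of
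infinite rank.

\begin{lemma}\label{quillen}
Let $W$ be an $R$-module, let $\Gamma(r)$ be the group of matrices
$(b,g)=\left(\begin{smallmatrix}1&b\\0&g\end{smallmatrix}\right)$ with
$b\in W^r$ and $g\in\E_r(R)$, and let $\Gamma=\bigcup_r\Gamma(r)$. Then
$H_q(\Gamma,\E(R))=0$ for all $q$.
\end{lemma}

\begin{proof}
It is enough to prove this with coefficients in an arbitrary field, which
we suppress in the notation. Put $p(b,g)=(0,g)$. This is a retraction onto
$\E(R)$, so we must show that $p_*$ is the identity on $H_q(\Gamma)$. We
use induction on $q$, the case $q=0$ being clear.

The block sum $(b,g)\oplus(b',g')=((b,b'),g\oplus g')$ is a homomorphism
$\sigma:\Gamma(r)\times\Gamma(s)\to\Gamma$. The block matrix
$h=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\in\E_{2r}(R)$
commutes with $g\oplus g$, and $(b,b)h^{-1}=(b,0)$. Hence
\begin{equation}\label{conj}
h(\gamma\oplus\gamma)h^{-1}=\gamma\oplus p(\gamma),
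\qquad\gamma\in\Gamma(r).
\end{equation}

Let $z\in H_q(\Gamma(r))$. Its image under the diagonal map has the form
$$
1\otimes z+\sum_iz_i'\otimes z_i'',\qquad\deg z_i''<q.
$$
By induction there is $s\ge r$ such that $z_i''$ and $p_*z_i''$ have the
same image in the homology of $\Gamma(s)$ for all $i$. We view the second
tensor factors in this homology. Inner automorphisms act trivially on
$H_q(\Gamma)$, so \eqref{conj} yields
$$
\sigma_*\Bigl(1\otimes z+\sum_iz_i'\otimes z_i''\Bigr)=
\sigma_*\Bigl(1\otimes p_*z+\sum_iz_i'\otimes p_*z_i''\Bigr).
$$
Therefore $\sigma_*(1\otimes z)=\sigma_*(1\otimes p_*z)$. The map
$\Gamma(s)\to\Gamma$, $\gamma\mapsto1\oplus\gamma$, is conjugate to the
inclusion by a permutation matrix. The permutation can be chosen even, and
then the matrix lies in $\E(R)$. Thus $z=p_*z$ in $H_q(\Gamma)$.
\end{proof}

\begin{theorem}\label{higher}
Let $P$ be an arbitrary lattice polytope with a column vector, $c=c(P)$,
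and $R$ a commutative ring. The inclusion $\E(R)^c\subset\EE(R,P)$ induces
an isomorphism on integral homology and a homotopy equivalence
$(B\E(R)^+)^c\simeq B\EE(R,P)^+$. Hence there are isomorphisms
$$
K_i^{\mathrm Q}(R,P)\cong K_i(R)^c,\qquad i\ge2,
$$
natural in $R$.
\end{theorem}

\begin{proof}
By Proposition \ref{tower} and Lemmas \ref{quillen} and \ref{compare},
induction on $k$ gives $H_q(G_k,\E(R)^k)=0$ for all $q$. Moreover,
$G_c=\EE(R,P)$ by Theorem \ref{faithful}. So the induced map of plus
constructions is a homology isomorphism of simply connected CW complexes,
and hence a homotopy equivalence. Finally, the plus construction commutes
with finite products, and $\pi_i(B\E(R)^+)=K_i(R)$ for $i\ge2$.
\end{proof}

For $\Col$-divisible polytopes Quillen's and Volodin's theories coincide
\cite{BG2}. For these polytopes we therefore also obtain
$K_i^{\mathrm V}(R,P)\cong K_i(R)^{c(P)}$, $i\ge2$.

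\section{Volodin's theory for the square pyramid}\label{PYR}

We recall the definition of the Volodin groups of a balanced polytope from
\cite[Sections 5 and 6]{BG3}. For a finite set $\Sigma\subset\Col(\Pp)$
let $[\Sigma]$ be the set of sums $v_1+\dots+v_r$, $r\ge1$,
$v_i\in\Sigma$, such that all products $v_iv_{i+1}$ exist and no sum of
consecutive terms is $0$. The set $\Sigma$ is \emph{rigid} if
\begin{itemize}
\item[(a)] $[\Sigma]$ contains no pair of opposite vectors,
\item[(b)] $[\Sigma]$ is the closure of $\Sigma$ under products, and
\item[(c)] $[\Sigma]$ with its partial product is isomorphic to the set of
nonempty paths in a finite directed graph under concatenation, where paths
with the same initial point and the same end point are identified.
\end{itemize}
The graph has no isolated vertices and no directed cycles, and each edge
is the only path between its ends.

A subgroup of $\EE(R,P)$ is \emph{triangular} if it is generated by the
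$e_v^\lambda$, $v\in\Sigma$, $\lambda\in R$, for a rigid set $\Sigma$. The
simplices of the simplicial set $\VV$ are the sequences $(g_0,\dots,g_d)$
that lie in a left coset of a triangular subgroup, and
$$
K_i^{\mathrm V}(R,P)=\pi_{i-1}(|\VV|,1).
$$
(Right cosets are used in \cite{BG3}; inversion identifies the two
versions.)

\begin{theorem}\label{pyramid}
Let $P$ be the balanced polytope
$$
\conv\bigl((0,0,0),(1,0,0),(0,1,0),(1,1,0),(0,0,1)\bigr).
$$
Then $K_3^{\mathrm Q}(R,P)\cong K_3(R)^3$, whereas there is a surjective
homomorphism $K_3^{\mathrm V}(R,P)\to\bigoplus_\NN R$. In particular, the
two groups are not isomorphic if $R$ is a finite field.
\end{theorem}

\begin{proof}
The height functions of $P$ are $x$, $1-x-z$, $y$, $1-y-z$ and $z$. So
$C=\ZZ^2$, $c=3$, and the Cox ring of $\Pp$ has variables $X_i$, $Y_i$,
$Z_i$, $i\in\NN$, of degrees $(1,0)$, $(0,1)$, $(1,1)$. Theorem
\ref{higher} gives $K_3^{\mathrm Q}(R,P)$, and this group is finite for a
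finite field \cite{Q1}. It remains to construct the surjection.

The nonlinear column vectors are $u_{ijk}=(Z_k,X_iY_j)$. By Section
\ref{ELEM} we have $\EE(R,P)=G=N\rtimes\E(R)^3$, where $N=B_3$ is the free
$R$-module with basis $u_{ijk}$. The group $G$ acts on $N$ by conjugation.
A generator $e_v^\lambda$ changes a basis vector $u$ by a multiple of the
basis vector $uv$ or $vu$ if one of these products exists, and it fixes
$u$ otherwise. The projection $\theta:G\to N$, $\theta(yl)=y$ for
$y\in N$, $l\in\E(R)^3$, satisfies $\theta(gg')=\theta(g)+g\theta(g')$.

Let $\Phi$ be the coordinate projection of $N$ onto the span of the
$u_{1jk}$, and $\Psi$ the one onto the span of the $u_{i1k}$. Put
$\Phi_g=g\Phi g^{-1}$ and $\Psi_g=g\Psi g^{-1}$. A generator $e_v^\lambda$
commutes with $\Phi$ unless its base variable is one of the $X_i$, and
with $\Psi$ unless its base variable is one of the $Y_j$. On the
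simplicial set of all sequences in $G$ we define a cochain with constant
coefficients $N$ by
$$
\kappa(g_0,g_1,g_2)=
\Phi_{g_0}(\Psi_{g_1}-\Psi_{g_0})\bigl(\theta(g_2)-\theta(g_1)\bigr).
$$
Expanding the alternating sum, one finds
\begin{equation}\label{cobound}
\delta\kappa(g_0,g_1,g_2,g_3)=(\Phi_{g_1}-\Phi_{g_0})
(\Psi_{g_2}-\Psi_{g_1})\bigl(\theta(g_3)-\theta(g_2)\bigr).
\end{equation}

\noindent\emph{Step 1.} We claim that $\delta\kappa$ vanishes on $\VV$. If
all $g_i$ are multiplied by $g$ on the left, then $g$ is applied to the
value \eqref{cobound}. So we may assume that all $g_i$ lie in the
triangular group $T$ of a rigid set $\Sigma$.

Call a variable \emph{active} if it is the base variable of an element of
$[\Sigma]$. For $u=u_{ijk}\in[\Sigma]$ the variables $X_i$ and $Y_j$
cannot both be active. In fact, suppose they are the base variables of
$v,w\in[\Sigma]$. Then $uv$, $uw$ and $(uv)w$ exist by Lemma \ref{prod}.
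So the path $v$ both starts and ends at the initial point of $w$. But the
graph has no directed cycles.

Let $N'$ be spanned by the $u_{ijk}\in[\Sigma]$ for which $X_i$ is not
active, and $N''$ by those for which $Y_j$ is not active. Both are stable
under $\Phi$ and $\Psi$. The generators of $T$ whose base variable is one
of the $X_i$ act trivially on $N'$. The other generators commute with
$\Phi$, and they preserve $N'$ because $[\Sigma]$ is closed under products
and the first index is not changed. Hence $N'$ is $T$-stable, and
$\Phi_g=\Phi$ on $N'$ for all $g\in T$. Likewise $N''$ is $T$-stable, and
$\Psi_g=\Psi$ on $N''$.

We have seen that every $u_{ijk}\in[\Sigma]$ lies in $N'$ or $N''$. So
$\theta$ maps the generators of $T$, and therefore all of $T$, into
$N'+N''$. Now $\Psi_{g_2}-\Psi_{g_1}$ annihilates $N''$ and preserves
$N'$, while $\Phi_{g_1}-\Phi_{g_0}$ annihilates $N'$. This proves the
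claim.

Thus $\kappa$ is a cocycle on $\VV$, and evaluation defines a homomorphism
$$
\chi:K_3^{\mathrm V}(R,P)=\pi_2(|\VV|,1)\to H_2(\VV)\to N.
$$

\noindent\emph{Step 2.} Fix $k\in\NN$ and $\lambda\in R$. We show that
$\lambda u_{22k}$ is in the image of $\chi$. Put $v=(X_1,X_2)$,
$w=(Y_1,Y_2)$, and
$$
a=e_v^1,\qquad b=e_w^1,\qquad t=e_{u_{11k}}^\lambda.
$$
The elements $a$ and $b$ commute, and they normalize the subgroup
$U\subset N$ spanned over $R$ by the $u_{ijk}$, $i,j\in\{1,2\}$.

The set $\{v,w\}$ has no products and is rigid; its graph consists of two
edges with a common end point. The set $\{u_{11k},u_{12k},v\}$ is rigid as
well. Its closure is obtained by adding $u_{21k}=u_{11k}v$ and
$u_{22k}=u_{12k}v$, there are no further products, and the graph consists
of two edges ending at the initial point of a third one. The corresponding
triangular group contains $U\la a\ra$. By symmetry, $U\la b\ra$ is also
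contained in a triangular group.

Triangulate the unit cube as the nerve of the ordered set $\{0,1\}^3$, and
send the vertex $(\alpha,\beta,\nu)$ to $g=t^\nu a^\alpha b^\beta$. The
vertices of a facet on which $\alpha$, $\beta$ or $\nu$ is constant are
sent into a left coset of $U\la b\ra$, $U\la a\ra$ or $\la a,b\ra$,
respectively. Hence the boundary of the cube is mapped to $\VV$ and
defines an element $\xi\in\pi_2(|\VV|,1)$.

The value $\chi(\xi)$ is the signed sum of \eqref{cobound} over the six
tetrahedra of the cube. Now $\Phi_g$ depends only on $\alpha$, and
$\Psi_g$ only on $\beta$. So only the tetrahedron $(1,a,ab,tab)$
contributes, and
$$
\pm\chi(\xi)=(\Phi_a-\Phi)(\Psi_b-\Psi)(\lambda u_{11k})
=(\Phi_a-\Phi)(\lambda u_{12k})=\lambda u_{22k}.
$$

It follows that the composite of $\chi$ with the coordinate projection of
$N$ onto $\bigoplus_kRu_{22k}$ is surjective.
\end{proof}

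\end{document}
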